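\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathcal D}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title[A short proof of linear stability of columnar vortices]{A short proof of the asymptotic linear stability of Coriolis-driven columnar vortices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miao, Ren and Zhang proved that axisymmetric perturbations of a class of non-uniformly rotating columnar vortices decay like $t^{-1}$ under the linearized Euler flow. Their argument constructs a distorted Fourier basis separately in seven regions of a parameter plane. We give a short proof of the same estimate, with the same norms and for derivatives of every order. It rests on a single bound for the basis, uniform in both parameters, which follows from convexity on one side of the turning point and from one Volterra equation on the other. No special functions are used.
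\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An ideal incompressible fluid filling $\R^3$ obeys the Euler equations
\begin{equation}\label{euler}
\pa_t\mathbf v+\mathbf v\cdot\nabla\mathbf v+\nabla p=0,\qquad \nabla\cdot\mathbf v=0 .
\end{equation}
In cylindrical coordinates $(r,\theta,z)$, every field $\mathbf v=ru(r)\mathbf e_\theta$ is a steady solution, called a columnar vortex. The study of its oscillations goes back to Kelvin \cite{Kel}. Spectral and linear stability under three-dimensional perturbations were established for a large class of profiles by Gallay and Smets \cite{GS1,GS2}.

When $u$ is constant, perturbations disperse as inertial waves. The linear flow decays at the sharp rate $t^{-1}$ \cite{GHPW}. Global nonlinear stability was proved by Guo, Pausader and Widmayer \cite{GPW} for axisymmetric data; see also Ren and Tian \cite{RT}. For a class of non-constant $u$, linear decay at the same rate was obtained by Miao, Ren and Zhang \cite{MRZ}, whose proof is the only one we know of. Our purpose is to give a much shorter one.

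\subsection{Main result}

Let $u$ be smooth on $[0,\infty)$, and put $\Omega=2u+ru'$ and $V=2u\Omega$. The axisymmetric linearization of \eqref{euler} at $ru(r)\mathbf e_\theta$ is
\begin{equation}\label{lin}
\left\{\begin{aligned}
&\pa_tu^r-2uu^\theta+\pa_rp=0,\qquad \pa_tu^\theta+\Omega u^r=0,\qquad \pa_tu^z+\pa_zp=0,\\
&\D u^r+\pa_zu^z=0,\qquad\text{where }\D=\pa_r+r^{-1}.
\end{aligned}\right.
\end{equation}
The hypotheses of \cite{MRZ} are:
\begin{itemize}
\item[\textbf{(A1)}] $V'(r)>0$ for $r>0$;
\item[\textbf{(A2)}] $V(0)>0$, and the range of $V$ is $[V(0),1)$;
\item[\textbf{(A3)}] $V(r)=1-a_0r^{-3}+O(r^{-4})$ as $r\to\infty$, with $a_0>0$.
\end{itemize}
They are used there together with bounds on the derivatives of $V$ (see Remark \ref{rem:V}). Of those bounds we retain only the following consequence:
\begin{equation}\label{reg}
V^{(j)}\in L^\infty\quad(j\ge1),\qquad |r^jV^{(j+1)}(r)|\lesssim V'(r)\quad(j=1,2,3).
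\end{equation}

Let $\omega^\theta=\pa_zu^r-\pa_ru^z$ and $w(r)=r^{-\delta}+r^\delta$. We write $X^l$ for the weighted space $W^{l,1}_w(\R^+\times\R)$, with norm
\[
\|f\|_{X^l}=\sum_{i+j\le l}\iint|\pa_r^i\pa_z^jf|\,w(r)\,r\,dr\,dz,
\]
and we set
\[
L=-\pa_r\D=-\pa_r^2-r^{-1}\pa_r+r^{-2},\qquad P=V^{-1}(L-\pa_z^2).
\]
When $m$ radial derivatives are estimated, the data are understood to be compatible with the axis:
\begin{equation}\label{axis}
P^j(u_0^\theta/\Omega)\big|_{r=0}=0\quad(0\le2j\le m+1),\qquad
P^j(\omega_0^\theta/V)\big|_{r=0}=0\quad(0\le2j\le m).
\end{equation}
These traces exist by Lemma \ref{lem:hardy}. The data treated in \cite{MRZ} satisfy \eqref{axis} trivially (see Remark \ref{rem:axis}).

\begin{theorem}[cf.\ {\cite[Theorem 1.1]{MRZ}}]\label{thm}
Let $m,n\ge0$ be integers and let $0<\delta\le\frac14$. Assume \textbf{(A1)}--\textbf{(A3)}, with the conventions \eqref{reg} and \eqref{axis}. Then the finite-energy solution of \eqref{lin} satisfies, for all $t>0$,
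\begin{equation}\label{decay}
\|\pa_z^n\pa_r^m(u^r,u^\theta,u^z)(t)\|_{L^\infty(\R^+\times\R)}
\lesssim t^{-1}\big(\|\omega_0^\theta\|_{X^{2+m+n}}+\|u_0^\theta\|_{X^{3+m+n}}\big).
\end{equation}
\end{theorem}

Neither convention is displayed in the statement in \cite{MRZ}, but the proof given there uses a stronger form of each.

\begin{remark}\label{rem:V}
In the proofs of \cite[Lemmas A.1 and A.3]{MRZ}, the hypotheses are read as
\[
V'(r)\sim(1+r)^{-4},\qquad |V^{(j)}(r)|\lesssim(1+r)^{-3-j}\quad(j\ge1).
\]
These bounds imply \eqref{reg}. Unlike them, \eqref{reg} allows $V'$ to vanish to finite order at $r=0$. This is useful because $V'(0)=0$ whenever the vortex is smooth in $\R^3$. We use \textbf{(A3)} only through the integrability of $1-V$.
\end{remark}

\begin{remark}\label{rem:axis}
In \cite[Section 2.3]{MRZ} the estimate is derived for data vanishing near the axis. Condition \eqref{axis} holds for such data and for their limits in the norms of \eqref{decay}. For $m=0$ it holds for every $C^1$ axisymmetric field. If $u$ is a smooth function of $r^2$, it holds for every $m$ and every smooth axisymmetric field, by parity.

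Some condition on the axis is unavoidable: $u^r$ vanishes there, so $u^\theta(t,0,z)=u_0^\theta(0,z)$ cannot decay unless it is zero. More generally, consider a solution that is smooth up to $r=0$. By \eqref{system} below, each of
\[
u^\theta/\Omega,\quad \omega^\theta/V,\quad P(u^\theta/\Omega),\quad P(\omega^\theta/V),\quad\dots
\]
has a time-independent trace once the preceding traces vanish. So all these traces must vanish if all derivatives of the velocity are to decay. We do not claim that \eqref{axis} is minimal for an individual $m$.
\end{remark}

\subsection{Reformulation of the linearized system}

Since $V=r^{-3}(r^4u^2)'$, we have $u(r)^2=\int_0^1V(xr)x^3\,dx$. Hence $u$, $\Omega$, $V$ and their reciprocals are bounded together with all their derivatives. Define $\psi,\eta,\sigma$ by
\begin{equation}\label{unknowns}
u^r=\pa_z\psi,\qquad u^z=-\D\psi,\qquad u^\theta=\Omega\eta,\qquad \sigma=P\psi=-\omega^\theta/V .
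\end{equation}
Eliminating the pressure from \eqref{lin} gives $\pa_t\omega^\theta=2u\,\pa_zu^\theta$. The system therefore becomes
\begin{equation}\label{system}
\pa_t\eta=-\pa_z\psi,\qquad \pa_tP\psi=-\pa_z\eta .
\end{equation}
Its normal modes are $e^{\pm it\lambda}e^{ikz}\phi(r)$, where $P(e^{ikz}\phi)=\mu^2e^{ikz}\phi$ and $\lambda=k/\mu$. With $c=\lambda^2$, the function $y=r^{1/2}\phi$ solves the Schr\"odinger equation
\begin{equation}\label{ode}
y''+Qy=0,\qquad Q=q-\frac3{4r^2},\qquad q=\mu^2(V-c).
\end{equation}
The parameters in \cite{MRZ} are $c$ and $\xi=\mu\sqrt{1-c}$.

\subsection{The distorted Fourier basis}

\subsubsection{Earlier work}
We keep the outer scheme of \cite{MRZ}: expand in normal modes, integrate by parts once in the time frequency, and use the phase as a new variable of integration. The difficulty is to control $\phi$ uniformly in two parameters. In \cite{MRZ} this is done with Bessel and Airy approximations, in the tradition of \cite{CSST,CDST}. Seven parameter regions occur, each with its own subdivision of the $r$-axis, and the kernels are then estimated for each pair of pieces.

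\subsubsection{Construction of the basis}
We keep the centrifugal term inside the potential. Then $Q$ increases from $-\infty$ to $\xi^2>0$, so for \emph{all} parameters there is exactly one turning point $r_0$, with one length scale $Q'(r_0)^{-1/3}$.

To the left of $r_0$ we do not approximate the solution. Its modulus is convex, even for slightly complex parameters, and Cauchy's inequalities then bound its parameter derivatives. To the right we use the classical Liouville--Green transformation \cite[Chapter 6]{Olv}; as in \cite[Section 4]{MRZ}, the Volterra equation is differentiated at fixed phase. The gap between the two ranges has bounded length on the natural scale and is crossed by Gronwall's inequality. Uniformity comes from the scale-invariant condition in \eqref{reg}. Conditions of this type play a similar role in the eigenfunction bounds of Dall'Ara and Martini \cite{DM}.

\subsubsection{The kernel estimate}
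The two ranges are matched at the radius $R$ where $\int_0^Rq_+^{1/2}=2$. This radius increases with $c$, and the cost of a $c$-derivative is compensated by the substitution $c\mapsto\log R$. The resulting kernel bound gains a small power of the frequency, so it can be summed dyadically. Derivatives are then recovered by interpolation, and only one kind of kernel has to be estimated.

No result of \cite{MRZ} is used. Apart from elementary analysis, we need only the spectral theorem, Stone's formula, and the usual expression for the Green function of a Sturm--Liouville operator \cite{Tes}.

\subsection{Notations}
We write $\langle x\rangle=1+|x|$, $x_+=\max(x,0)$ and $W(f,g)=f'g-fg'$. The relation $f\sim g$ means that $f/g$ lies between two positive constants. Implicit constants may depend on $V$, $\delta$, the number of derivatives and the cut-off functions, but never on $\mu,c,N,t,r,s,z$.

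Section \ref{sec:red} derives Theorem \ref{thm} from a kernel estimate. Sections \ref{sec:in}--\ref{sec:glob} establish the bound on $\phi$, and Section \ref{sec:ker} proves the kernel estimate. Elementary facts about $Q$ are collected in Appendix \ref{app}.

\section{Proof of the main result from a kernel estimate}\label{sec:red}

\subsection{Spectral calculus}
We realize $P$ as the self-adjoint operator in $\mathcal H=L^2(Vr\,dr\,dz)$ associated with the closure of the form $\iint(|\D f|^2+|\pa_zf|^2)\,r\,dr\,dz$ on $C_c^\infty((0,\infty)\times\R)$. The Fourier transform in $z$ decomposes it into the operators $P_k=V^{-1}(L+k^2)$.

Since $V<1$, we have $(P_kf,f)>k^2\|f\|^2$ for $f\ne0$. Thus $P_k$ has spectrum in $[k^2,\infty)$, and $k^2$ is not an eigenvalue. It follows that
\[
\Lambda=-i\pa_zP^{-1/2}
\]
is self-adjoint, has norm at most $1$, and commutes with $P$.

By Sobolev's inequality, $X^2\subset L^1(\R^3)\cap L^3(\R^3)$. So the data in Theorem \ref{thm} satisfy $u_0^\theta\in L^2$ and $\omega_0^\theta\in L^{6/5}$, and they have finite energy. Finite energy means that $\eta$ and $\zeta=P^{1/2}\psi$ belong to $\mathcal H$. In these variables \eqref{system} reads $\pa_t\eta=-i\Lambda\zeta$, $\pa_t\zeta=-i\Lambda\eta$, and its unique solution is
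\begin{equation}\label{sol}
\begin{aligned}
\eta&=\cos(t\Lambda)\eta_0-i\sin(t\Lambda)P^{-1/2}\sigma_0,\\
\psi&=\cos(t\Lambda)P^{-1}\sigma_0-i\sin(t\Lambda)P^{-1/2}\eta_0 .
\end{aligned}
\end{equation}

\subsection{Limiting absorption}
The regular solution $y_0$ and the Jost solution $f_+$ of \eqref{ode} are obtained by iterating
\begin{align*}
y_0(r)&=r^{3/2}-\frac12\int_0^r\big(r^{3/2}s^{-1/2}-s^{3/2}r^{-1/2}\big)q(s)y_0(s)\,ds,\\
f_+(r)&=e^{i\xi r}+\int_r^\infty\frac{\sin\xi(s-r)}{\xi}\big(\xi^2-Q(s)\big)f_+(s)\,ds .
\end{align*}
The function $y_0$ is entire in the parameters. The second iteration converges for $\Im\xi\ge0$, $\xi\neq0$, because $\xi^2-Q=\mu^2(1-V)+\frac34r^{-2}$ is integrable at infinity.

For $\mu>0$ and $0<c<1$ we have $y_0=\Re(C_0f_+)$ with $C_0\ne0$. We define
\begin{equation}\label{norm}
y=\frac{y_0}{\xi^{1/2}|C_0|},\qquad \phi(r)=\phi(r,\mu,c)=r^{-1/2}y(r).
\end{equation}
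In other words, $y$ is the positive multiple of $y_0$ with $\limsup_{r\to\infty}|y|=\xi^{-1/2}$. Proposition \ref{prop:phi}, which is a statement about \eqref{ode} alone, will show in particular that $|\phi|\lesssim1$.

Let $\chi_0\in C_c^\infty((0,\infty))$, let $\beta$ be a polynomial, and let $N>0$, $t\ne0$. Put
\[
T_N=\chi_0(\sqrt P/N)\,\beta(\Lambda)\,e^{it\Lambda}.
\]

\begin{lemma}\label{lem:rep}
For $f\in X^0\cap\mathcal H$ we have
\begin{gather}
T_Nf(r,z)=\iint K_N(r,s,z-z')f(s,z')\,V(s)s\,ds\,dz',\label{TN}\\
K_N(r,s,z)=\frac1{\pi^2}\int_{-1}^1\int_0^\infty e^{i\lambda(t+\mu z)}\chi_0\Big(\frac\mu N\Big)\beta(\lambda)\,\phi(r,\mu,\lambda^2)\phi(s,\mu,\lambda^2)\,\mu^2\,d\mu\,d\lambda .\label{KN}
\end{gather}
\end{lemma}

\begin{proof}
Fix $k\ne0$. Let $\Re\mu^2>k^2$ and $\Im\mu^2>0$, and take $c=k^2/\mu^2$ and $\xi=(\mu^2-k^2)^{1/2}$ with $\Im\xi>0$. Up to scalars, $y_0$ and $f_+$ are the only solutions that are square integrable near $0$ and near $\infty$, respectively. With respect to $V(s)s\,ds$, the kernel of $(P_k-\mu^2)^{-1}$ is therefore
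\[
(rs)^{-1/2}\,\frac{y_0(\min(r,s))\,f_+(\max(r,s))}{W(y_0,f_+)} .
\]
For real $\mu>|k|$ we have $W(y_0,f_+)=-i\xi\overline{C_0}\ne0$. So the kernel extends continuously to such $\mu$, and its imaginary part there is $\phi(r)\phi(s)$.

By Stone's formula, the spectral measure is the weak limit of $\pi^{-1}\Im(P_k-E-i0)^{-1}\,dE$. On $(k^2,\infty)$ it thus has kernel $\pi^{-1}\phi(r)\phi(s)\,d(\mu^2)$, and it has no mass elsewhere. Inverting the Fourier transform and substituting $k=\mu\lambda$ gives \eqref{TN} for test functions. The general case follows since $K_N$ is bounded.
\end{proof}

We use \eqref{TN} to define $T_N$ on all of $X^0$. The following estimate is proved in Section \ref{sec:ker}.

\begin{proposition}\label{prop:K}
There is $\ep=\ep(V,\delta)>0$ such that
\[
|K_N(r,s,z)|\lesssim|t|^{-1}N^3\langle N\rangle^{-\ep}w(s).
\]
\end{proposition}

\subsection{Proof of Theorem \ref{thm}}
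We begin with two forms of Hardy's inequality.

\begin{lemma}\label{lem:hardy}
\textup{(1)} We have $\|f/r\|_{X^0}\lesssim\|f\|_{X^1}$, and $C_c^\infty((0,\infty)\times\R)$ is dense in $X^1$. Every $f\in X^2$ has a trace on $r=0$.

\textup{(2)} If $l\ge2$ and $f\in X^l$ has zero trace, then $\|\D f\|_{X^{l-1}}+\|Pf\|_{X^{l-2}}\lesssim\|f\|_{X^l}$.
\end{lemma}

\begin{proof}
The inequality in (1) follows from $|f(r,z)|\le\int_r^\infty|\pa_sf|\,ds$ and $\int_0^sw\lesssim sw(s)$. It allows us to cut $f$ off near the axis, which gives the density. Applied to $\pa_rf$ with $f\in X^2$, it gives $\pa_rf\in L^1(dr\,dz)$, and hence the trace.

For (2) it suffices to bound $\pa_r^i\pa_z^j(f/r)$ in $X^0$ for $i+j\le l-1$. The case $i=0$ is (1), and the region $r\ge1$ is trivial. For $i\ge1$ and $r\le1$ we use
\[
\pa_r^i\pa_z^j(f/r)=\int_0^1x^i(\pa_r^{i+1}\pa_z^jf)(xr,z)\,dx .
\]
The dilation has norm at most $x^{\delta-2}$ on $L^1((0,1);r^{1-\delta}dr)$, and $\int_0^1x^{i+\delta-2}dx<\infty$.
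\end{proof}

We also need a variant of Landau's interpolation inequality: for $r,\ell>0$,
\begin{equation}\label{landau}
|\D g(r)|\le\frac2\ell\sup_{[r,r+\ell]}|g|+\ell\sup_{[r,r+\ell]}|Lg| .
\end{equation}
Indeed, $s\,\D g=(sg)'$, so the first term bounds the mean of $\D g$ over $[r,r+\ell]$ with respect to $s\,ds$. The second term bounds its oscillation, since $(\D g)'=-Lg$.

\begin{proposition}\label{prop:T}
Let $j,l\ge0$. Let $f\in X^l$, with $P^if|_{r=0}=0$ whenever $0\le2i\le l-2$. Then
\[
\|\pa_r^jT_Nf\|_{L^\infty}+\langle N\rangle^{-1}\|\pa_r^j\D T_Nf\|_{L^\infty}
\lesssim|t|^{-1}N^3\langle N\rangle^{j-l-\ep}\|f\|_{X^l}.
\]
\end{proposition}

\begin{proof}
A tilde will denote an operator or kernel of the same form, with other $\chi_0$ and $\beta$ that do not depend on $N$. Thus $PT_N=N^2\widetilde T_N$ and $\pa_zT_N=N\widetilde T_N$.

\emph{Step 1: the bound for $T_Nf$.} If $N\le1$ or $l=0$, this is Proposition \ref{prop:K}. Let $N>1$ and $l\ge1$. Since $L\phi=\mu^2(V-\lambda^2)\phi$, we can write
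\[
V(s)K_N=N^{-2}(L_s-\pa_z^2)\widetilde K_N .
\]
By the same identity, Proposition \ref{prop:K} bounds $N^{-2}L_s\widetilde K_N$ as well as $N^{-i}\pa_z^i\widetilde K_N$. Also $w(s')\lesssim w(s)$ for $s\le s'\le s+1$. So \eqref{landau} with $\ell=1/N$ gives
\[
|\D_s\widetilde K_N|+|\pa_z\widetilde K_N|\lesssim|t|^{-1}N^{4-\ep}w(s).
\]
By Lemma \ref{lem:hardy}(1) we may integrate by parts in \eqref{TN}:
\[
T_Nf=N^{-2}\iint\big(\D_s\widetilde K_N\,\D f+\pa_{z'}\widetilde K_N\,\pa_{z'}f\big)\,s\,ds\,dz' .
\]
This settles $l=1$. If $l\ge2$, then $\D f,\pa_zf\in X^1$, and a second integration by parts gives $T_Nf=N^{-2}\widetilde T_NPf$. We conclude by Lemma \ref{lem:hardy}(2) and induction on $l$.

\emph{Step 2: radial derivatives.} Let $g=T_Nf$. Then $Lg=VPg+\pa_z^2g$, and both $Pg$ and $\pa_z^2g$ have the form $N^2\widetilde T_Nf$. Step 1 and \eqref{landau} with $\ell=\langle N\rangle^{-1}$ complete the case $j=0$. Since $g$ is bounded,
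\[
\pa_rg=\D g-g/r=\D g-\int_0^1x\,(\D g)(xr,z)\,dx .
\]
Hence $\|\pa_r^{j+1}g\|_{L^\infty}\le2\|\pa_r^j\D g\|_{L^\infty}$. Moreover $\pa_r^{j+1}\D g=-\pa_r^j(VPg+\pa_z^2g)$. The claim follows by induction on $j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The derivative $\pa_z$ commutes with the flow and preserves \eqref{axis}, so we may take $n=0$. Choose $\chi_0$ with $\sum_{N\in2^{\mathbb Z}}\chi_0(\mu/N)=1$ for $\mu>0$. Let $\eta_N,\psi_N$ be the results of applying $\chi_0(\sqrt P/N)$ to \eqref{sol}. Both $\eta_N$ and $N\psi_N$ are linear combinations of terms $\widetilde T_N\eta_0$ and $N^{-1}\widetilde T_N\sigma_0$, taken at times $\pm t$.

By \eqref{axis}, Proposition \ref{prop:T} applies to $\eta_0$ with $l=m+3$ and to $\sigma_0$ with $l=m+2$. It gives, for $j\le m$,
\[
\|\pa_r^j(\eta_N,\pa_z\psi_N,\D\psi_N)\|_{L^\infty}
\lesssim t^{-1}N\langle N\rangle^{-1-\ep}\big(\|\eta_0\|_{X^{m+3}}+\|\sigma_0\|_{X^{m+2}}\big).
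\]
The right-hand side is summable over $N\in2^{\mathbb Z}$, and the pieces sum to $(\eta,\pa_z\psi,\D\psi)$ in $\mathcal H$. In view of \eqref{unknowns}, this proves \eqref{decay}.
\end{proof}

\section{The Schr\"odinger equation near the origin}\label{sec:in}

In Sections \ref{sec:in}--\ref{sec:glob} we fix $\mu>0$ and $c\in(0,1)\setminus\{V(0)\}$. Let
\[
\vt(r)=\int_0^rq_+^{1/2}\,ds=\mu\,\Phi(r,c),\qquad \Phi(r,c)=\int_0^r(V(s)-c)_+^{1/2}\,ds .
\]
Define positive numbers $r_0,\kappa,R,\gamma,\tau$ by
\begin{equation}\label{scales}
Q(r_0)=0,\qquad \kappa^3=Q'(r_0),\qquad \vt(R)=2,\qquad \gamma=\kappa R,\qquad \tau=-(\pa_c\vt)(R).
\end{equation}
Their properties are listed in Lemma \ref{lem:pot}. In particular,
\begin{equation}\label{basic}
\kappa r_0>1,\qquad R-r_0\sim\kappa^{-1},\qquad \tau\gtrsim\mu^2\kappa^{-2},\qquad Q(r)\sim\kappa^3(r-r_0)\ \text{ on }[r_0/4,3R].
\end{equation}
For a function $g$ of the parameters we write
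\[
|g|_*=|g|+|\mu\pa_\mu g|+|(\mu\pa_\mu)^2g|+\tau^{-1}|\pa_cg|,
\]
evaluated at the fixed point $(\mu,c)$. \emph{In these derivatives all radii, including $r_0$, $R$ and $r_*$ below, are held fixed.} Note that $|g_1g_2|_*\lesssim|g_1|_*|g_2|_*$.

\begin{lemma}\label{lem:in}
Let $r_*=r_0-\frac1{2\kappa}$. Then $y_0(r_*)>0$. For some constant $b=b(V)>0$, the solution $Y=y_0/y_0(r_*)$ satisfies
\begin{gather*}
|Y(r)|_*\lesssim\frac rR\,e^{-b\kappa(R-r)}\qquad(0<r\le R),\\
|Y'(R)|_*\lesssim\kappa,\qquad |Y(R)|+\kappa^{-1}|Y'(R)|\gtrsim1 .
\end{gather*}
\end{lemma}

\begin{proof}
Let $(\tilde\mu,\tilde c)$ range over the complex polydisc
\[
|\tilde\mu-\mu|<\ep_0\mu,\qquad|\tilde c-c|<\ep_0\kappa^2\mu^{-2},
\]
and let $\widetilde Q$ and $\tilde y_0$ be the corresponding potential and regular solution. On $(0,R]$ we have $|q|\le|Q|$ where $q\le0$, and $q\le q(R)\lesssim\kappa^2$ elsewhere. Hence
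\[
|\widetilde Q-Q|\lesssim\ep_0(|q|+\kappa^2)\lesssim\ep_0(|Q|+\kappa^2)\qquad\text{on }(0,R].
\]
On $(0,r_*]$ we have $-Q\ge-Q(r_*)\sim\kappa^2$. So we can fix $\ep_0,b>0$ such that $-\Re\widetilde Q\ge4b^2\kappa^2$ there. On this interval, as long as $\tilde y_0\ne0$,
\[
|\tilde y_0|''\ge\frac{\Re(\overline{\tilde y_0}\,\tilde y_0'')}{|\tilde y_0|}\ge4b^2\kappa^2|\tilde y_0| .
\]
Thus $|\tilde y_0|$, which starts like $r^{3/2}$, is convex and increasing, and it has no zero in $(0,r_*]$. In particular $y_0(r_*)>0$, and $\widetilde Y=\tilde y_0/\tilde y_0(r_*)$ is holomorphic in the polydisc.

The Wronskian $W(|\tilde y_0|,\sinh2b\kappa r)$ vanishes at $0$ and is nondecreasing. So $|\tilde y_0|/\sinh2b\kappa r$ is nondecreasing, and
\[
|\widetilde Y(r)|\le\frac{\sinh b\kappa r}{\sinh b\kappa r_*}\cdot\frac{\cosh b\kappa r}{\cosh b\kappa r_*}
\le\frac{2r}{r_*}\,e^{-b\kappa(r_*-r)}\qquad(0<r\le r_*).
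\]

By \eqref{basic}, the interval $[r_*-\frac1{4\kappa},R]$ has length $O(\kappa^{-1})$, and $|\widetilde Q|\lesssim\kappa^2$ on it. On its part to the left of $r_*$ we have $|\widetilde Y|\le1$ and $|\widetilde Y''|\lesssim\kappa^2$, so Taylor's formula gives $|\widetilde Y'(r_*)|\lesssim\kappa$. Since $\widetilde Y(r_*)=1$, Gronwall's inequality, used in both directions, yields
\[
|\widetilde Y|+\kappa^{-1}|\widetilde Y'|\sim1\qquad\text{on }[r_*,R].
\]
As $r_*\sim R$, the asserted bounds hold throughout the polydisc with $|\cdot|$ in place of $|\cdot|_*$. Cauchy's inequalities and $\mu^2\kappa^{-2}\lesssim\tau$ finish the proof.
\end{proof}

\section{The Schr\"odinger equation at infinity}\label{sec:out}

Where $q>0$ we write $\pa_\vt=q^{-1/2}\pa_r$. If $\vt(r)\ge1$, then $q(r)\gtrsim\kappa^2$ by Lemma \ref{lem:pot}(1). Consequently, for each fixed real $\alpha$,
\begin{equation}\label{qstar}
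\frac{|\pa_cq|}{q}=\frac{\mu^2}q\lesssim\tau,\qquad|q^\alpha|_*\lesssim q^\alpha\qquad\text{where }\vt\ge1 .
\end{equation}

\begin{lemma}\label{lem:out}
On $\{q>0\}$, equation \eqref{ode} has a solution $F=q^{-1/4}e^{i\vt}h$ with $h\to1$ and $\pa_\vt h\to0$ as $r\to\infty$. It satisfies
\[
|h(r)|_*+|\pa_\vt h(r)|_*\lesssim1\qquad\text{where }\vt(r)\ge1 .
\]
\end{lemma}

\begin{proof}
Substitution into \eqref{ode} gives
\[
\pa_\vt^2h+2i\pa_\vt h=Zh,\qquad Z=\frac3{4r^2q}+\frac{q''}{4q^2}-\frac{5(q')^2}{16q^3}.
\]
By Lemma \ref{lem:pot}(4), for each $r$ with $q(r)>0$ there is $\rho\le r$ such that $\vt\le\rho q^{1/2}$ and $|q^{(j)}|\lesssim\rho^{-j}q$ for $j\le4$. So each term of $Z$ is $O(\rho^{-2}q^{-1})$, and each application of $\pa_\vt$ costs a factor $\rho^{-1}q^{-1/2}\le\vt^{-1}$. Since $q'$ and $q''$ do not depend on $c$, we obtain
\begin{equation}\label{Z}
|\pa_\vt^jZ|\lesssim\vt^{-2-j}\quad(j=0,1,2),\qquad|\pa_cZ|\lesssim\mu^2q^{-1}\vt^{-2}.
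\end{equation}

Fix $r$ with $q(r)>0$. For $\nu\ge0$ define $r_\nu$ by $\int_r^{r_\nu}q^{1/2}=\nu$, and put $\hat h(\nu)=h(r_\nu)$ and $\hat Z(\nu)=Z(r_\nu)$. The equation for $h$ and the conditions at infinity amount to
\[
\hat h=1+\mathcal T\hat h,\qquad
\mathcal Tg(\nu)=\int_\nu^\infty\frac{e^{2i(\nu'-\nu)}-1}{2i}\,\hat Z(\nu')g(\nu')\,d\nu' .
\]
On $L^\infty(0,\infty)$ we have $\|\mathcal T^j\|\le\|\hat Z\|_{L^1}^j/j!$. Hence $\|(1-\mathcal T)^{-1}\|\le\exp\|\hat Z\|_{L^1}$, and $h$ exists and is unique.

Now let $\vt(r)\ge1$. The parameters enter $\mathcal T$ only through $\hat Z$. For fixed $r$ and $c$, the function $\mu^2\hat Z$ depends only on $\nu/\mu$, so
\[
\mu\pa_\mu\hat Z=-(2+\nu\pa_\nu)\hat Z .
\]
Differentiating the definition of $r_\nu$ gives
\[
\pa_c\hat Z=(\pa_cZ)(r_\nu)+\pa_\nu\hat Z\cdot\frac{\mu^2}2\int_r^{r_\nu}q^{-1/2},
\qquad \mu^2\int_r^{r_\nu}q^{-1/2}\le\frac{\mu^2\nu}{q(r)}\lesssim\tau\nu .
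\]
With \eqref{qstar} and \eqref{Z}, these identities show that $|\hat Z(\nu)|_*\lesssim(1+\nu)^{-2}$.

Therefore $(\mu\pa_\mu)^j\mathcal T$ for $j\le2$, and $\tau^{-1}\pa_c\mathcal T$, have norm $O(1)$. Differentiating $\hat h=(1-\mathcal T)^{-1}1$ gives $\sup_\nu|\hat h(\nu)|_*\lesssim1$. It remains to note that
\[
h(r)=\hat h(0),\qquad \pa_\vt h(r)=-\int_0^\infty e^{2i\nu}\hat Z(\nu)\hat h(\nu)\,d\nu .\qedhere
\]
\end{proof}

\section{Global behavior of the distorted Fourier basis}\label{sec:glob}

\begin{proposition}\label{prop:phi}
There is a function $a=a(r,\mu,c)$ such that $\phi=\Re(ae^{i\vt})$ and, for all $r>0$,
\begin{equation}\label{amp}
|a(r)|_*\lesssim A(r):=\gamma^{-1/2}e^{-x/2}\big(1+\gamma\min(x,1)\big)^{-1/4},\qquad x=|\log(r/R)| .
\end{equation}
\end{proposition}

\begin{proof}
\emph{Step 1: matching.} The quantity $\Im(\overline FF')=|h|^2+\Im(\bar h\,\pa_\vt h)$ is constant in $r$, and hence equals $1$. So the real solution $Y$ of Lemma \ref{lem:in} is
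\[
Y=\Re(CF),\qquad \overline C=iW(Y,F).
\]
We evaluate the Wronskian at $R$, where $q\sim\kappa^2$, $q'\lesssim\kappa^3$ and $|\vt|_*\lesssim1$. Since
\[
F'=q^{1/4}e^{i\vt}\big(ih+\pa_\vt h-\tfrac14q'q^{-3/2}h\big),
\]
Lemma \ref{lem:out} and \eqref{qstar} give $|F(R)|_*+\kappa^{-1}|F'(R)|_*\lesssim\kappa^{-1/2}$. By Lemma \ref{lem:in} we get $|C|_*\lesssim\kappa^{1/2}$, and also
\[
1\lesssim|Y(R)|+\kappa^{-1}|Y'(R)|\lesssim|C|\,\kappa^{-1/2}.
\]
The chain rule now yields
\begin{equation}\label{C}
\big|\,|C|^{-1}\big|_*\lesssim\kappa^{-1/2},\qquad\big|\,C/|C|\,\big|_*\lesssim1 .
\end{equation}

As $r\to\infty$ we have $q\to\xi^2$, $h\to1$ and $\vt\to\infty$. So $\limsup|Y|=|C|\xi^{-1/2}$, and the solution \eqref{norm} is $y=Y/|C|$. Choose a smooth real function $\chi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, and set
\[
a=\chi(\vt)e^{-i\vt}\,\frac{Y}{r^{1/2}|C|}+(1-\chi(\vt))\,\frac C{|C|}\,(r^2q)^{-1/4}h .
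\]
Then $\phi=\Re(ae^{i\vt})$. Neither $Y/|C|$ nor $C/|C|$ changes when $Y$ is multiplied by a positive number. So $a$ is a function of $(r,\mu,c)$ that does not depend on the frozen radius $r_*$.

\emph{Step 2: size.} By Lemma \ref{lem:pot}(2), $|\vt(r)|_*\lesssim1$ for $r\le R$. Hence $|\chi(\vt)e^{-i\vt}|_*+|1-\chi(\vt)|_*\lesssim1$ for all $r$.

The first term of $a$ is supported in $r\le R$. By Lemma \ref{lem:in} and \eqref{C}, it contributes at most a constant times
\[
(\kappa r)^{-1/2}\,\frac rR\,e^{-b\kappa(R-r)}=\gamma^{-1/2}e^{-x/2}\exp\big(-b\gamma(1-e^{-x})\big)\lesssim A(r).
\]
The second term is supported in $\vt\ge1$ and contributes $O((r^2q)^{-1/4})$. If $1\le\vt(r)\le2$, then $q\sim\kappa^2$, $r\sim R$ and $\gamma x\lesssim1$. In that case $(r^2q)^{-1/4}\sim\gamma^{-1/2}\sim A(r)$. If $r\ge R$, then $r=Re^x$, and monotonicity and \eqref{basic} give
\[
q(r)\ge Q\big(Re^{\min(x,1)}\big)\gtrsim\kappa^2\big(1+\gamma\min(x,1)\big).
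\]
Again $(r^2q)^{-1/4}\lesssim A(r)$.
\end{proof}

\section{Uniform estimate of the integral kernel}\label{sec:ker}

\subsection{An oscillatory integral}
Put $\lambda_*=V(0)^{1/2}\in(0,1)$.

\begin{lemma}\label{lem:osc}
Let $J\subset(-1,1)$ be an open interval and let $\Psi\in C^1(J)$ be real. Assume one of the following:
\begin{itemize}
\item[(a)] $\Psi$ is convex or concave;
\item[(b)] $\Psi/\lambda$ is monotone and $|\lambda|\ge\lambda_*$ on $J$.
\end{itemize}
Let $g(\mu,\lambda)$ be supported in $\mu\sim N$. Suppose that $|(\mu\pa_\mu)^jg|\le B$ for $j\le2$, and that $\int_J|\pa_\lambda g|\,d\lambda\le B$ for each $\mu$. Then
\[
\Big|\int_J\int_0^\infty e^{it\lambda+i\mu\Psi(\lambda)}g(\mu,\lambda)\,d\mu\,d\lambda\Big|\lesssim|t|^{-1}NB .
\]
\end{lemma}

\begin{proof}
Let $G(\lambda)=\int e^{i\mu\Psi}g\,d\mu$, so that $|G|\lesssim NB$. After an integration by parts in $\lambda$, it suffices to show $\int_J|G'|\lesssim NB$. Integrating by parts twice in $\mu$ when $N|\Psi|\ge1$, we find
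\[
|G'|\lesssim\int|\pa_\lambda g|\,d\mu+NB\,\frac{N|\Psi'|}{\langle N\Psi\rangle^2}.
\]
The first term has integral $O(NB)$. In case (a), $\Psi$ has at most two intervals of monotonicity, so the last fraction has integral $O(1)$. In case (b), write $\Psi=\lambda v$. The fraction is then $\lesssim N(|v|+|v'|)\langle Nv\rangle^{-2}\le1+N|v'|\langle Nv\rangle^{-2}$. This has integral $O(1)$ because $v$ is monotone.
\end{proof}

\subsection{Proof of Proposition \ref{prop:K}}
Insert $\phi=\frac12(ae^{i\mu\Phi}+\bar ae^{-i\mu\Phi})$ into \eqref{KN}, and cut $(-1,1)$ at $0$ and $\pm\lambda_*$. Then $K_N$ is a finite linear combination of integrals as in Lemma \ref{lem:osc}, with
\[
\Psi=\lambda z\pm\Phi(r,\lambda^2)\pm\Phi(s,\lambda^2),\qquad g=\mu^2\chi_0(\mu/N)\beta(\lambda)\,d(\mu,\lambda^2).
\]
Here the signs are independent, and $d(\mu,c)$ is the product $a(r)a(s)$, with either factor possibly conjugated.

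\emph{The phase.} For every choice of signs,
\[
\Psi=\lambda z+\int_0^\infty(V-\lambda^2)_+^{1/2}\big(\pm\mathbf 1_{(0,r)}\pm\mathbf 1_{(0,s)}\big)\,dr',
\]
and the last bracket does not change sign. On $|\lambda|<\lambda_*$ each function $(V(r')-\lambda^2)^{1/2}$ is concave, so (a) holds. On each of the intervals $\lambda_*<\pm\lambda<1$, each function $(V(r')-\lambda^2)_+^{1/2}/\lambda$ is nonincreasing, so (b) holds.

\emph{The amplitude.} Let $x=|\log(s/R)|$. Since $A(r)\le\gamma^{-1/2}$, Proposition \ref{prop:phi} gives
\begin{equation}\label{d}
|d|_*\lesssim\gamma^{-1}e^{-x/2}\big(1+\gamma\min(x,1)\big)^{-1/4}.
\end{equation}
Take $M\ge1$ from Lemma \ref{lem:pot}(3), and set $\alpha=\delta/M\le\frac14$ and $\ep=2\alpha/3$. As $R+R^{-1}\le e^x(s+s^{-1})$, that lemma implies
\begin{equation}\label{gain}
\gamma^{-1}\le\gamma^{-\alpha}\lesssim\langle\mu\rangle^{-\ep}e^{x/4}w(s).
\end{equation}
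Hence $|(\mu\pa_\mu)^jd|\lesssim\langle\mu\rangle^{-\ep}w(s)$ for $j\le2$.

For fixed $\mu$, Lemma \ref{lem:pot}(2) says that $R$ increases with $c$ and that $\tau\sim\gamma\,\pa_c\log R$. This factor $\gamma$ cancels the factor $\gamma^{-1}$ in \eqref{d}. Using \eqref{gain}, we obtain
\begin{align*}
\int_0^1|\pa_cd|\,dc
&\lesssim\int_0^1e^{-x/2}\big(\gamma\min(x,1)\big)^{-\alpha}\,\pa_c\log R\,dc\\
&\lesssim\langle\mu\rangle^{-\ep}w(s)\int_0^\infty e^{-x/4}\min(x,1)^{-\alpha}\,dx
\lesssim\langle\mu\rangle^{-\ep}w(s).
\end{align*}
On each of our four intervals, the substitution $c=\lambda^2$ preserves total variation. So Lemma \ref{lem:osc} applies with $B\sim N^2\langle N\rangle^{-\ep}w(s)$. This proves Proposition \ref{prop:K}. \qed

\appendix
\section{Bounds on the potential}\label{app}

\begin{lemma}\label{lem:pot}
Let $\mu>0$ and $c\in(0,1)\setminus\{V(0)\}$. The quantities in \eqref{scales} have the following properties.
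\begin{enumerate}
\item We have $\kappa r_0>1$. If $1\le\vt(r)\le2$, then $r-r_0\sim\kappa^{-1}$ and $q(r)\sim\kappa^2$. In particular $R\sim r_0$ and $\gamma>1$. On $[r_0/4,3R]$ we have $Q'\sim\kappa^3$ and $Q\sim\kappa^3(r-r_0)$.
\item We have $|\pa_c\vt(r)|\le\tau$ for $r\le R$, and $\tau\gtrsim\mu^2\kappa^{-2}$. The radius $R$ increases with $c$, and $\tau\sim\gamma\,\pa_c\log R$.
\item There is $M=M(V)\ge1$ such that $\gamma\gtrsim\langle\mu\rangle^{2/3}(R+R^{-1})^{-M}$.
\item Let $q(r)>0$, and let $\rho\le r$ be the length of $\{s\in(0,r):q(s)>0\}$. Then $\vt(r)\le\rho\,q(r)^{1/2}$ and $|q^{(j)}(r)|\lesssim\rho^{-j}q(r)$ for $j\le4$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Q'=\mu^2V'+\frac32r^{-3}$. By \eqref{reg}, both $r(\log V')'$ and $r(\log Q')'$ are bounded, uniformly in the parameters. So $V'$ and $Q'$ change by at most a fixed factor on any interval $[r,2r]$.

(1) The formula for $Q'$ gives $(\kappa r_0)^3\ge\frac32$. For $r\sim r_0$ we have $Q'\sim\kappa^3$, and hence $Q\sim\kappa^3(r-r_0)$. On $(0,r_0]$ we have $q\le q(r_0)=\frac34r_0^{-2}$, so $\vt(r_0)\le\sqrt3/2<1$.

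At the point $r_0+\kappa^{-1}\le2r_0$ we have $q\sim\kappa^2$. Since $q$ increases, $\vt'\lesssim\kappa$ to the left of this point and $\vt'\gtrsim\kappa$ to the right. Thus $1\le\vt(r)\le2$ forces $r-r_0\sim\kappa^{-1}$. It follows that $r\sim r_0$ and $q(r)=Q(r)+\frac34r^{-2}\sim\kappa^2$.

(2) Since $c\ne V(0)$, the function $q$ has at most one zero in $[0,\infty)$, and that zero is simple. So $\vt$ is $C^1$ in $c$, with
\[
-\pa_c\vt(r)=\frac{\mu^2}2\int_{(0,r)\cap\{q>0\}}q^{-1/2}\,ds .
\]
This is nonnegative and nondecreasing in $r$. At $r=R$ it is at least $\mu^2\vt(R)/(2q(R))\sim\mu^2\kappa^{-2}$. Because $\vt$ decreases with $c$, the radius $R$ increases. Differentiating $\vt(R)=2$ gives $\tau=q(R)^{1/2}\pa_cR\sim\kappa\,\pa_cR$.

(3) The bound on $r(\log V')'$ gives $r^3V'(r)\gtrsim(r+r^{-1})^{-3M}$ for some $M\ge1$. Now use $\gamma^3\sim R^3Q'(R)=\frac32+\mu^2R^3V'(R)$.

(4) The first inequality holds because $q$ increases. Next, $q(r)\ge\int_{r-\rho/2}^rq'\gtrsim\rho\,q'(r)$. By \eqref{reg} it follows that $|q^{(j)}|\lesssim r^{1-j}q'\lesssim\rho^{-j}q$ for $1\le j\le4$.
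\end{proof}

\begin{thebibliography}{99}

\bibitem{CDST} O. Costin, R. Donninger, W. Schlag and S. Tanveer, \emph{Semiclassical low energy scattering for one-dimensional Schr\"odinger operators with exponentially decaying potentials}, arXiv:1105.4221.

\bibitem{CSST} O. Costin, W. Schlag, W. Staubach and S. Tanveer, \emph{Semiclassical analysis of low and zero energy scattering for one dimensional Schr\"odinger operators with inverse square potentials}, arXiv:0804.2282.

\bibitem{DM} G. M. Dall'Ara and A. Martini, \emph{An optimal multiplier theorem for Grushin operators in the plane, II}, arXiv:2110.05079.

\bibitem{GS1} T. Gallay and D. Smets, \emph{Spectral stability of inviscid columnar vortices}, Anal. PDE 13 (2020), 1777--1832.

\bibitem{GS2} T. Gallay and D. Smets, \emph{On the linear stability of vortex columns in the energy space}, J. Math. Fluid Mech. 21 (2019), Paper No. 48.

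\bibitem{GHPW} Y. Guo, C. Huang, B. Pausader and K. Widmayer, \emph{On the stabilizing effect of rotation in the 3d Euler equations}, arXiv:2010.10460.

\bibitem{GPW} Y. Guo, B. Pausader and K. Widmayer, \emph{Global axisymmetric Euler flows with rotation}, Invent. Math. 231 (2023), 169--262.

\bibitem{Kel} Lord Kelvin, \emph{Vibrations of a columnar vortex}, Phil. Mag. 10 (1880), 155--168.

\bibitem{MRZ} S. Miao, S. Ren and Z. Zhang, \emph{Asymptotic linear stability of columnar vortices driven by Coriolis force}, arXiv:2603.17268.

\bibitem{Olv} F. W. J. Olver, \emph{Asymptotics and Special Functions}, Academic Press, 1974.

\bibitem{RT} X. Ren and G. Tian, \emph{Global solutions to the Euler--Coriolis system}, arXiv:2405.18390.

\bibitem{Tes} G. Teschl, \emph{Mathematical Methods in Quantum Mechanics}, 2nd ed., American Mathematical Society, 2014.

\end{thebibliography}

\end{document}
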